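\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Finite Cohen-Macaulay type in dimension two]{An elementary classification of two-dimensional rings of finite Cohen-Macaulay type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Auslander and Esnault, Tomonaga proved that a two-dimensional Cohen-Macaulay complete local ring with an arbitrary residue field $k$ of characteristic zero has finite Cohen-Macaulay type exactly when it is an invariant ring $l[[x,y]]^G$, with $l/k$ finite Galois and $G\subseteq GL_2(l)\rtimes\Gal(l/k)$ finite. We give a short proof by elementary commutative algebra. It uses neither the Mumford--Flenner regularity criterion nor representations of skew group algebras, and it does not assume the algebraically closed case. The main step is a finite generation statement, which follows from Cramer's rule.
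\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Classical results}

A Cohen-Macaulay complete local ring $(R,\m,k)$ has \emph{finite Cohen-Macaulay type} if its indecomposable maximal Cohen-Macaulay modules fall into finitely many isomorphism classes. Herzog \cite{Her} showed that quotient surface singularities in characteristic zero have this property. Auslander \cite{Au2} and Esnault \cite{Esn} showed that there are no other two-dimensional examples when $k$ is algebraically closed of characteristic zero.

The usual proof of the latter result (see \cite[Chapter 7]{LW}) has two parts. First, one shows that $R$ has a maximal Galois cover $S$ unramified in codimension one. Second, one concludes that $S$ is regular from Flenner's algebraic form \cite{Fle} of Mumford's theorem \cite{Mum} that a normal surface singularity with trivial local fundamental group is smooth. The second part is the deep one: it rests on resolution of singularities and on the topology of the link.

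\subsection{Arbitrary residue fields}

Tomonaga \cite[3.2, 6.1]{Tom} removed the assumption that $k$ is algebraically closed. The purpose of this paper is to give a simpler proof of that classification.

\begin{Thm}{\rm(Theorem \ref{main}, Proposition \ref{converse})}\label{intromain}
For a two-dimensional Cohen-Macaulay complete local ring $(R,\m,k)$ with $\ch k=0$, the following are equivalent.
\begin{enumerate}
\item $R$ has finite Cohen-Macaulay type.
\item $R\cong l[[x,y]]^G$ for a finite Galois extension $l/k$ and a finite subgroup $G$ of $GL_2(l)\rtimes\Gal(l/k)$.
\end{enumerate}
In {\rm(2)}, one can arrange that $G\cap GL_2(l)$ is small and that $G$ maps onto $\Gal(l/k)$.
\end{Thm}

The proof in \cite{Tom} keeps the two parts above. The first becomes harder, since residue field extensions may give unramified covers of unbounded degree. It is handled by classifying the simple modules over skew group algebras and comparing their numbers along towers of covers \cite[\S4.2, 6.2]{Tom}. The second is again the Mumford--Flenner theorem.

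\subsection{Trivializing covers}

Our proof needs neither part. We say that a cover $S$ of $R$ trivializes a module $M$ if the reflexive hull of $S\otimes_RM$ is $S$-free (see Definition \ref{cover}).

\begin{Thm}{\rm(Theorem \ref{triv})}\label{introtriv}
Under condition {\rm(1)} of Theorem \ref{intromain}, some finite Galois cover of $R$ trivializes every maximal Cohen-Macaulay $R$-module.
\end{Thm}

To prove this, we write down an $R$-algebra $B$ over which an additive generator of $\CM R$ acquires a basis. Cramer's rule shows that $B$ is finitely generated (Proposition \ref{fg}), and cutting a completion of $B$ by parameters gives the cover. Theorem \ref{intromain} then follows by taking a trivializing cover $S$ of \emph{least} degree. Averaging a basis shows that $S$ is unramified in codimension one. This forces every maximal Cohen-Macaulay $S$-module to be free, so $S$ is regular. The argument is the same for all residue fields of characteristic zero.

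Besides textbook commutative algebra, we quote only Auslander's theorem that rings of finite Cohen-Macaulay type are isolated singularities. As in \cite{Tom}, it serves only to show that $R$ is normal.

Theorem \ref{introtriv} is a local analogue of Nori's theorem on finite vector bundles \cite{Nor}. Reduction of structure groups without properness has been studied in much greater generality, by means of tensor categories and reductive groups, by O'Sullivan \cite{OS} and Biswas--O'Sullivan \cite{BO}. Our contribution is the direct proof through Proposition \ref{fg}, and the use of Theorem \ref{introtriv} in place of the Mumford--Flenner theorem. The remaining steps adapt known arguments, all of which we reprove. Lemma \ref{basic}(2) uses Cayley's $\Omega$-process, and cutting by parameters is the standard construction of quasi-sections \cite[17.16]{EGA}. Lemma \ref{minimal} parallels results of \cite{AM,BdS} on projective varieties. Lemma \ref{summand} belongs to the Galois theory of rings \cite{CHR}. Proposition \ref{linear} is Cartan's linearization \cite{Car}, in the semilinear form of \cite[1.2]{Tom}, and Proposition \ref{converse} is Herzog's argument.

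\section*{Conventions}

All rings are commutative. For a Noetherian local ring $R$, the category of finitely generated maximal Cohen-Macaulay modules is written $\CM R$, and $(-)^*:=\Hom_R(-,R)$. The direct summands of finite direct sums of copies of $E$ form the category $\add E$, and $E$ is an \emph{additive generator} if $\add E=\CM R$. The letter $\p$ always denotes a height one prime of $R$, and $\bigcap_\p$ runs over all of them. Elements of $K^n$ are column vectors. The group $GL_2(l)\rtimes\Gal(l/k)$ acts on $l[[x,y]]$, the first factor by linear substitutions and the second on coefficients. A subgroup of $GL_2(l)$ is \emph{small} if it has no element $\sigma$ such that $\sigma-1$ has rank one.

\section{Preliminaries}

In this section we fix the notation for covers and prove two standard facts about them. Our setting is as follows.
\begin{enumerate}
\item[(A1)] $(R,\m,k)$ is a two-dimensional complete local normal domain, and $K:=\Frac R$.
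\item[(A2)] $\ch k=0$, so that $\mathbb{Q}\subseteq R$.
\end{enumerate}

\subsection{Reflexive modules and covers}

We use the following consequences of (A1) freely (see \cite[1.4.1]{BH} and \cite[VII, \S4.2]{Bou}). A finitely generated $R$-module $M$ lies in $\CM R$ if and only if it is reflexive, and $M^{**}$ always lies in $\CM R$. If every $M_\p$ is torsion-free, and hence free over the discrete valuation ring $R_\p$, then
\begin{equation}\label{hull}
M^{**}=\bigcap_\p M_\p\subseteq K\otimes_RM\qquad\text{and}\qquad(M^{**})_\p=M_\p.
\end{equation}

\begin{Def}\label{cover}
A \emph{cover} of $R$ with group $G$ is the integral closure $S$ of $R$ in a finite Galois extension $L/K$ with Galois group $G$. Its \emph{degree} is $|G|$. For $M\in\CM R$, put
\[S\boxtimes M:=(S\otimes_RM)^{**}=\bigcap_\p(S_\p\otimes_RM)\subseteq L\otimes_RM.\]
We say that $S$ \emph{trivializes} $M$ if $S\boxtimes M$ is a free $S$-module.
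\end{Def}

A cover $S$ is finite over $R$ and satisfies $S^G=R$. Thus it is again a two-dimensional complete local normal domain, and we write $\n$ for its maximal ideal. A finitely generated $S$-module has the same depth over $S$ as over $R$. In particular $S\in\CM R$. The group $G$ acts semilinearly on $S\boxtimes M$ through the first factor. If $N\subseteq G$ is a normal subgroup, then $S^N$ is a cover with group $G/N$, and since each $M_\p$ is free we have
\begin{equation}\label{inv}
(S\boxtimes M)^N=S^N\boxtimes M.
\end{equation}

\subsection{Ramification}

Let $S$ be a cover with group $G$. For $\sigma\in G$, let $I_\sigma\subseteq S$ be the ideal generated by all $\sigma(s)-s$ with $s\in S$. We express unramifiedness in codimension one by the following condition.
\begin{enumerate}
\item[(U)] If $\sigma\neq1$, then $I_\sigma$ is contained in no height one prime of $S$.
\end{enumerate}

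\begin{Lem}\label{summand}
If $S$ satisfies {\rm(U)}, then every $Y\in\CM S$ is a direct summand of the $S$-module $S\boxtimes Y$.
\end{Lem}
\begin{proof}
Fix $\p$ and consider the surjective ring homomorphisms
\[\pi_\sigma\colon S_\p\otimes_RS_\p\to S_\p;\quad s\otimes t\mapsto\sigma(s)t\qquad(\sigma\in G).\]
Let $\sigma\neq\tau$. Since $s\otimes1-1\otimes\tau(s)\in\Ker\pi_\tau$, the ideal $\pi_\sigma(\Ker\pi_\tau)$ contains $I_{\sigma\tau^{-1}}S_\p$, which equals $S_\p$ by (U). Hence the kernels are pairwise comaximal, and $(\pi_\sigma)\colon S_\p\otimes_RS_\p\to\prod_GS_\p$ is surjective. Both sides are $R_\p$-free of rank $|G|^2$, so it is bijective. Applying $-\otimes_SY$ on the right factor, we see that
\[S\otimes_RY\to\prod_{\sigma\in G}Y;\quad s\otimes y\mapsto(\sigma(s)y)_\sigma\]
is bijective at every $\p$. This map is $S$-linear if $S$ acts on the $\sigma$-th copy of $Y$ through $\sigma$. By \eqref{hull} it induces an isomorphism $S\boxtimes Y\cong\prod_GY$, and the copy with $\sigma=1$ is the required summand.
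\end{proof}

\subsection{Linearization}

\begin{Prop}\label{linear}
Let $S$ be a regular cover with group $G$. Then we can write $S=l[[x,y]]$ with $l/k$ finite Galois, in such a way that $G$ is a subgroup of $GL_2(l)\rtimes\Gal(l/k)$ mapping onto $\Gal(l/k)$. If $S$ satisfies {\rm(U)}, then $G\cap GL_2(l)$ is small.
\end{Prop}
\begin{proof}
Choose a coefficient field $k\subseteq R$ and let $l$ be its integral closure in $S$. This is a $G$-stable field. It maps isomorphically onto $S/\n$ by Hensel's lemma, because $S/\n$ is finite and separable over $k$. As $l^G=l\cap R=k$, the extension $l/k$ is Galois and $G$ maps onto $\Gal(l/k)$.

Take an $l$-linear section $\theta$ of $\n\to\n/\n^2$. Then $\frac1{|G|}\sum_\sigma\sigma\theta\sigma^{-1}$ is an $l$-linear section commuting with $G$. For a basis $x,y$ of its image, we have $S=l[[x,y]]$ and $lx+ly$ is $G$-stable. Automorphisms of $S$ are continuous, so $G\subseteq GL_2(l)\rtimes\Gal(l/k)$.

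Finally, suppose that $\sigma\in G\cap GL_2(l)$ and $(\sigma-1)(lx+ly)=lf$ with $f\neq0$. Then $\sigma$ fixes $l$, $x$ and $y$ modulo the height one prime $fS$. Thus $I_\sigma\subseteq fS$, and (U) fails.
\end{proof}

\section{Existence of trivializing covers}

In this section we keep (A1) and (A2), and add the following assumption.
\begin{enumerate}
\item[(A3)] $R$ has finite Cohen-Macaulay type.
\end{enumerate}

\begin{Thm}\label{triv}
Under {\rm(A1)}, {\rm(A2)} and {\rm(A3)}, there is a cover of $R$ which trivializes every module in $\CM R$.
\end{Thm}

\subsection{The algebra of frames}

By (A3) there is an additive generator $M$, say of rank $r$. Embed $M$ in $K^r$, and identify $M^*$ with $\{w\in K^r\mid w^{\mathsf T}M\subseteq R\}$. We work with the additive generator
\[E:=M\oplus M^*\subseteq K^n,\qquad n:=2r.\]
For each $\p$, write $M_\p=hR_\p^r$ with $h\in GL_r(K)$ and put $g_\p:=\diag(h,(h^{\mathsf T})^{-1})$. Then
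\[E_\p=g_\p R_\p^n\qquad\text{and}\qquad\det g_\p=1.\]

Let $X=(x_{ab})$ be an $n\times n$ matrix of indeterminates, and let $P:=K[X]=\bigoplus_{j\geq0}P_j$ be the polynomial ring in its entries, graded by degree. The entries of $g_\p^{-1}X$ form another system of variables for $P$. We write $R_\p[g_\p^{-1}X]$ for the $R_\p$-algebra they generate. It contains
\[\delta:=\det X=\det(g_\p^{-1}X).\]

\begin{Def}
We define a graded $R$-subalgebra $C=\bigoplus_{j\geq0}C_j$ of $P$ and its localization $B$ by
\[C:=\bigcap_\p R_\p[g_\p^{-1}X],\qquad B:=C[\delta^{-1}].\]
\end{Def}

One may think of the columns of $X$ as a universal basis of $E$.

\begin{Lem}\label{basic}
\begin{enumerate}
\item We have $C_j\in\CM R$ for all $j$, and $C_\p=R_\p[g_\p^{-1}X]$ for all $\p$.
\item We have $\m B\neq B$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $A\subseteq P$ be the graded $R$-algebra generated by the entries of $wX$, where $w$ runs over $E^*$, viewed as a module of row vectors. Each $A_j$ is a finitely generated $R$-module. The rows of $g_\p^{-1}$ form a basis of $E^*_\p$, so $A_\p=R_\p[g_\p^{-1}X]$. By \eqref{hull}, we get $C_j=A_j^{**}$ and $C_\p=A_\p$.

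(2) Otherwise $\delta^j\in\m C_{nj}$ for some $j$. Consider the $K$-linear differential operator $\Omega:=\det(\partial/\partial x_{ab})$ on $P$. Passing to the variables $g_\p^{-1}X$ multiplies the matrix $(\partial/\partial x_{ab})$ by $g_\p^{\mathsf T}$. Since $\det g_\p=1$, the operator $\Omega$ is given by the same formula in these variables. Hence it preserves each $R_\p[g_\p^{-1}X]$, and so $\Omega^j(C_{nj})\subseteq C_0=R$. It follows that $\Omega^j(\delta^j)\in\m$. On the other hand, write $\delta^j=\sum_\nu c_\nu x^\nu$ in multi-index notation, with $c_\nu\in\mathbb{Z}$. Then $\Omega^j=\sum_\nu c_\nu\partial^\nu$, so $\Omega^j(\delta^j)=\sum_\nu\nu!\,c_\nu^2$ is a positive integer. This contradicts (A2).
\end{proof}

\subsection{Finite generation}

The next proposition is the key step. A product $C_iC_j$ denotes the set of finite sums of products.

\begin{Prop}\label{fg}
For every $m\geq n$, we have
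\[\delta\,C_m\subseteq C_{n+1}C_{m-1}.\]
Consequently, $B$ is a finitely generated $R$-algebra.
\end{Prop}
\begin{proof}
Let $f\in C_m$ and put $j:=m-n$. Take a second matrix of indeterminates $X'$, and let $\tilde f\in P_n\otimes_KP_j$ be the part of $\binom mn^{-1}f(X+X')$ of bidegree $(n,j)$. Since $f(tX+X)=(t+1)^mf(X)$, the multiplication map $P_n\otimes_KP_j\to P_m$ sends $\tilde f$ to $f$. Computing $\tilde f$ in the variables $g_\p^{-1}X$ and $g_\p^{-1}X'$ shows that
\[\tilde f\in(C_n)_\p\otimes_{R_\p}(C_j)_\p\quad\text{for all }\p.\]

By Lemma \ref{basic}(1), we have $C_n\in\add E$. So there are finitely many $R$-linear maps $\alpha_i\colon E\to C_n$ and $\beta_i\colon C_n\to E$ with $\sum_i\alpha_i\beta_i=\mathrm{id}$. Extend them $K$-linearly to $\alpha_i\colon K^n\to P_n$ and $\beta_i\colon P_n\to K^n$. Let $a_i$ be the row vector over $P_n$ such that $\alpha_i(v)=a_iv$ for $v\in K^n$. Let $b_i:=(\beta_i\otimes1)(\tilde f)\in K^n\otimes_KP_j$, which is a column vector over $P_j$. Then $f=\sum_ia_ib_i$, and therefore
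\begin{equation}\label{cramer}
\delta f=\sum_i(a_iX)(\delta X^{-1}b_i).
\end{equation}

Fix $\p$ and write $g:=g_\p$. Since $E_\p=gR_\p^n$, the vectors $a_ig$ and $g^{-1}b_i$ have entries in $C_\p$. So do the matrix $g^{-1}X$ and its adjugate, which is $\delta X^{-1}g$ by Cramer's rule. Thus
\[a_iX=(a_ig)(g^{-1}X)\qquad\text{and}\qquad\delta X^{-1}b_i=(\delta X^{-1}g)(g^{-1}b_i)\]
have entries in $C_\p$. As $\p$ is arbitrary, these entries lie in $C$. Their degrees are $n+1$ and $(n-1)+j=m-1$ respectively, so \eqref{cramer} proves the inclusion.

By induction on $m$, it follows that $B$ is generated by $\delta^{-1}$ and the finitely generated $R$-modules $C_1,\dots,C_{n+1}$.
\end{proof}

It remains to map $B$ to a cover.

\begin{proof}[Proof of Theorem \ref{triv}]
By Lemma \ref{basic}(2), some maximal ideal of $B$ contains $\m B$. Let $\widehat B$ be the completion of $B$ at this ideal. By Proposition \ref{fg} and the Nullstellensatz, $\widehat B$ is a Noetherian local ring, flat over $C$, whose residue field is finite over $k$.

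Let $u,v$ be a system of parameters of $R$. It is a regular sequence on $C$ by Lemma \ref{basic}(1), and hence on $\widehat B$. Thus it extends to a system of parameters $u,v,t_1,\dots,t_e$ of $\widehat B$. The ring $\widehat B/(t_1,\dots,t_e)$ has dimension two, so it has a quotient $D$ which is a two-dimensional domain. Now $D/\m D$ is finite-dimensional over $k$, the module $D$ is $\m$-adically separated, and $R$ is complete. Therefore $D$ is a finitely generated $R$-module \cite[8.4]{Mat}. Since $R$ is a domain and $\dim D=\dim R$, the map $R\to D$ is injective. Let $L$ be a Galois closure of $\Frac D$ over $K$, and let $S\supseteq D$ be the corresponding cover.

We have obtained an $R$-algebra homomorphism $B\to S$. It extends to $K\otimes_RB=K[X,\delta^{-1}]\to L$. Let $Z\in GL_n(L)$ be the image of $X$. Since $g_\p^{-1}X\in GL_n(B_\p)$, we have $g_\p^{-1}Z\in GL_n(S_\p)$ for all $\p$. Hence
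\[S\boxtimes E=\bigcap_\p g_\p S_\p^n=\bigcap_\p ZS_\p^n=ZS^n\]
is free. As $S$ is local, it trivializes every module in $\add E=\CM R$.
\end{proof}

\section{Two-dimensional rings of finite Cohen-Macaulay type}

In this section we prove Theorem \ref{intromain}, beginning with the main implication.

\begin{Thm}\label{main}
Suppose that a two-dimensional Cohen-Macaulay complete local ring $(R,\m,k)$ with $\ch k=0$ has finite Cohen-Macaulay type. Then one can find a finite Galois extension $l/k$ and a finite subgroup $G\subseteq GL_2(l)\rtimes\Gal(l/k)$ with the following properties.
\begin{enumerate}
\item $R\cong l[[x,y]]^G$.
\item $G\cap GL_2(l)$ is small.
\item $G$ maps onto $\Gal(l/k)$.
\end{enumerate}
\end{Thm}

The cover constructed in Theorem \ref{triv} may be ramified. The next lemma removes the ramification.

\begin{Lem}\label{minimal}
Assume {\rm(A1)} and {\rm(A2)}, and let $E\in\CM R$. If $S$ has the least degree among the covers trivializing $E$, then $S$ satisfies {\rm(U)}.
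\end{Lem}
\begin{proof}
Let $G$ be the group of $S$, put $F:=S\boxtimes E$, and let $N$ be the kernel of the action of $G$ on $F/\n F$. Averaging an $S$-basis of $F$ over $N$ does not change it modulo $\n F$. So by Nakayama's lemma, $F$ has an $S$-basis fixed by $N$. This is also an $S^N$-basis of $F^N$. By \eqref{inv}, the cover $S^N$ trivializes $E$, and minimality gives $N=1$.

Now suppose that $I_\sigma\subseteq\mathfrak P$ for a height one prime $\mathfrak P$ of $S$, and put $\p:=\mathfrak P\cap R$. Since $\sigma$ acts on $F_\p=S_\p\otimes_RE$ through the first factor, we have
\[(\sigma-1)F\subseteq F\cap\mathfrak PF_\p=\mathfrak PF\subseteq\n F.\]
Here the equality holds because $F$ is free and $S\cap\mathfrak PS_\p=\mathfrak P$. Thus $\sigma\in N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Auslander's theorem (\cite{Au1}, \cite[7.12]{LW}), a Cohen-Macaulay complete local ring of finite Cohen-Macaulay type is regular at every non-maximal prime. Hence $R$ is a normal domain by Serre's criterion, and (A1), (A2) and (A3) hold.

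Let $E$ be an additive generator. By Theorem \ref{triv}, some cover trivializes $E$. Choose such a cover $S$ of least degree, and let $G$ be its group. Then $S$ trivializes every module in $\CM R$, and it satisfies (U) by Lemma \ref{minimal}.

Let $Y$ be a second syzygy of the $S$-module $S/\n$, so that $Y\in\CM S$. By Lemma \ref{summand}, $Y$ is a direct summand of the free $S$-module $S\boxtimes Y$. Thus $S/\n$ has finite projective dimension, and $S$ is regular. Since $R=S^G$, Proposition \ref{linear} gives (1), (2) and (3).
\end{proof}

We finish with the converse, which holds in any characteristic not dividing the order of the group.

\begin{Prop}\label{converse}
Let $l$ be a field and $G$ a finite group of ring automorphisms of $S:=l[[x,y]]$, with $|G|$ invertible in $l$. Then $R:=S^G$ is a two-dimensional Cohen-Macaulay complete local normal domain with residue field $l^G$, and $\CM R=\add S$. In particular, $R$ has finite Cohen-Macaulay type.
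\end{Prop}
\begin{proof}
Averaging over $G$ splits the inclusion of $R$-modules $R\subseteq S$. Hence $IS\cap R=I$ for all ideals $I$ of $R$, and $R$ is Noetherian. It is a normal domain, and $S$ is its integral closure in a finite Galois extension, so $S$ is finite over $R$. Therefore $R$ is local of dimension two and $S\in\CM R$. Being a direct summand of $S$, the ring $R$ is complete and Cohen-Macaulay. Averaging also shows that its residue field is $l^G$.

Each $M\in\CM R$ is a direct summand of $S\otimes_RM$, so $M=M^{**}$ is a direct summand of $(S\otimes_RM)^{**}$. The latter is a module of depth two over the regular ring $S$ (or zero), hence is $S$-free. Thus $\CM R=\add S$, and the Krull--Schmidt theorem gives the last assertion.
\end{proof}

\begin{thebibliography}{Mum}

\bibitem[AM]{AM} M. Antei and V. B. Mehta, \emph{Vector bundles over normal varieties trivialized by finite morphisms}, Arch. Math. \textbf{97} (2011), 523--527.

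\bibitem[Au1]{Au1} M. Auslander, \emph{Isolated singularities and existence of almost split sequences}, Representation theory II (Ottawa, 1984), Lecture Notes in Math. 1178, Springer, 1986, 194--242.

\bibitem[Au2]{Au2} M. Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[BdS]{BdS} I. Biswas and J. P. dos Santos, \emph{Vector bundles trivialized by proper morphisms and the fundamental group scheme}, J. Inst. Math. Jussieu \textbf{10} (2011), 225--234.

\bibitem[BO]{BO} I. Biswas and P. O'Sullivan, \emph{\'Etale triviality of finite equivariant vector bundles}, arXiv:2103.06491.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1993.

\bibitem[Car]{Car} H. Cartan, \emph{Quotient d'un espace analytique par un groupe d'automorphismes}, Algebraic geometry and topology, Princeton Univ. Press, 1957, 90--102.

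\bibitem[CHR]{CHR} S. U. Chase, D. K. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965), 15--33.

\bibitem[Esn]{Esn} H. Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.

\bibitem[Fle]{Fle} H. Flenner, \emph{Reine lokale Ringe der Dimension zwei}, Math. Ann. \textbf{216} (1975), 253--263.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967), 5--361.

\bibitem[Her]{Her} J. Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen-Macaulay-Moduln}, Math. Ann. \textbf{233} (1978), 21--34.

\bibitem[LW]{LW} G. J. Leuschke and R. Wiegand, \emph{Cohen-Macaulay representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

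\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge Univ. Press, 1986.

\bibitem[Mum]{Mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Nor]{Nor} M. V. Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

\bibitem[OS]{OS} P. O'Sullivan, \emph{Principal bundles under reductive groups}, arXiv:1506.07828.

\bibitem[Tom]{Tom} R. Tomonaga, \emph{Cohen-Macaulay representations of invariant subrings}, arXiv:2403.19282.

\end{thebibliography}

\end{document}
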